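\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{lr}{The Langevin--Rosenberg Theorem}
\newtheorem*{he}{Herman's Theorem}
\newtheorem*{ml}{Main Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Instability of fibrations]{On the instability of fibrations\\ by surfaces of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth bundle whose fibre is a closed orientable surface of genus at least two and whose base is a closed connected manifold of dimension at least two. We show that the foliation by the fibres is a $C^\infty$ limit of foliations all of whose leaves are dense. No hypothesis is made on the monodromy. This solves the stability problem of Langevin and Rosenberg for these bundles: none of them is stable.
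\end{abstract}

\maketitle

\section{Introduction}

A fibration of a closed manifold is called \emph{$C^r$-stable} if every foliation sufficiently $C^r$-close to it has a compact leaf. The problem of deciding which fibrations are stable goes back to the following result of \cite{LR}.

\begin{lr}
A fibration whose closed connected fibre $F$ satisfies $H^1(F;\R)=0$ is $C^1$-stable.
\end{lr}

Stability can also be forced by the base. For oriented circle bundles over a base of nonzero Euler characteristic this is due to Seifert \cite{Se} and Fuller \cite{Fu}. Bonatti \cite{B1} proved it for the trivial $T^2$-bundle over a surface of nonzero Euler characteristic. See \cite{B2,BH} for the general theory and \cite{Fk} for foliations of $4$-manifolds by closed surfaces.

Suppose now that the fibre is an orientable surface of genus at least two. A product bundle is then unstable for an elementary reason: the fundamental group of the fibre maps onto a free group, whose actions can be perturbed at will. The instability of such leaves in codimension one was studied by Bonatti and Firmo \cite{BF} and by Tsuboi \cite{Ts}. For a general bundle the monodromy need not preserve any free quotient, any curve, or any line in cohomology, and perturbations made in different charts cannot simply be added. To our knowledge the problem has remained open in that generality. We prove the following.

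\begin{thm}\label{main}
Let $\pi:E\to B$ be a smooth bundle whose fibre $\Sigma$ is a closed connected orientable surface of genus $p\geq2$, over a closed connected manifold of dimension $n\geq2$. Then every $C^\infty$ neighbourhood of the plane field $\ker D\pi$ contains the tangent field of a smooth foliation all of whose leaves are dense in $E$. In particular $\pi$ is not $C^r$-stable for any $r\leq\infty$.
\end{thm}

The proof has two parts. To first order a perturbation is described by $2p$ local vector fields $X_i,Y_i$ on $B$, as in \cite{BH}, and it must satisfy $\sum[X_i,Y_i]=0$. We first construct a global solution whose vector fields connect any two points of $B$. We do this with a differential right inverse, an idea which comes from Gromov's theory of underdetermined operators \cite[\S2.3]{Gr}.

Such a solution gives a plane field at distance $O(\e)$ from the fibres, with curvature $O(\e^3)$. In the second part one handle of $\Sigma$ carries the curvature into a single ball, and another handle absorbs it there. Concentrating a defect and filling it by commutators is a strategy of Thurston \cite{Th}. We use the smooth perfectness argument of Haller, Rybicki and Teichmann \cite{HRT}, and the device of merging commutators with disjoint supports, for which see \cite{BIP}.

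Our argument needs two handles. It would be interesting to know whether the theorem holds when the fibre is the nonorientable surface of Euler characteristic $-1$.

\section{Notations and definitions}

All objects are smooth. For vector fields $[X,Y]=DY\cdot X-DX\cdot Y$, and $X^\tau$ is the flow of $X$. For maps $[f,g]=fgf^{-1}g^{-1}$.

A \emph{chart} is an open set $U\subset B$, identified with $\R^n$, together with a trivialization $\pi^{-1}(U)=\Sigma\times U$. Over a relatively compact part of $U$, a plane field close to the fibres is the graph of a \emph{connection} $A$, that is, of a $1$-form on $\Sigma$ with values in vector fields on $U$. It is integrable exactly when its curvature
$$F(A)=dA+\sum_j A^j\wedge\partial_jA$$
vanishes. Here $d$ is the differential along $\Sigma$.

Let $\Gamma=\pi_1(\Sigma,\sigma_0)$. We compose loops from right to left, as we do maps. \emph{Standard generators} $a_i,b_i$ of $\Gamma$ are numbered so that the defining relation is
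$$[a_2,b_2]\cdots[a_p,b_p]\,[a_1,b_1]=1 .$$
Each primitive class of $H_1(\Sigma;\mathbb Z)$ is the class of $a_1$ for some system of standard generators. For a tuple $t=(f_1,g_1,\dots,f_p,g_p)$ of local diffeomorphisms of $U$ close to the identity we put
$$h(t)=[f_2,g_2]\cdots[f_p,g_p]\,[f_1,g_1],\qquad k(t)=g_1^{-1}h(t)\,g_1 .$$
The \emph{holonomy tuple} of a connection consists of the parallel transports along fixed loops representing the generators.

An \emph{infinitesimal deformation} $\alpha$ is a smooth family of linear maps
$$H_1(\pi^{-1}(x);\R)\to T_xB,\qquad x\in B.$$
In a chart each homology class $c$ gives a vector field $\alpha(c)$. For a symplectic basis $a_i,b_i$ of $H_1(\Sigma;\mathbb Z)$ we write
$$X_i=\alpha(a_i),\qquad Y_i=\alpha(b_i),\qquad Q(\alpha)=\sum_{i=1}^p[X_i,Y_i].$$
If $A_1$ is a fibrewise closed form with periods $\alpha$, the bilinear relations give
\begin{equation}\label{bil}
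Q(\alpha)=\int_\Sigma\sum_jA_1^j\wedge\partial_jA_1 .
\end{equation}
The vector field $Q(\alpha)$ depends on the choices only through the orientation of the fibre, which affects its sign. An \emph{arc} of $\alpha$ is a compact orbit segment, inside a chart, of a field $\alpha(c)$ with $c$ primitive.

\begin{defn}
Put $q=n^2+2n$. A pair of vector fields $(X,Z)$ is \emph{good} at $x$ if $X(x)\neq0$ and the $1$-jets at $x$ of the fields $\ad_X^{2j}Z$, $0\leq j<q$, span the space of all $1$-jets of vector fields at $x$. The pair is \emph{regular} at $x$ if $(X,Z)$ or $(Z,X)$ is good at $x$. We call $\alpha$ \emph{regular} at $x$ if $(X_1,X_2)$ is regular at $x$ for some symplectic basis.
\end{defn}

These are open conditions on $2q$-jets.

We shall work with families indexed by all sufficiently small $\e>0$, with no continuity in $\e$ required. The notation $O(\e^j)$ means that each derivative is bounded by a constant times $\e^j$ on each compact set. Given a closed set $C\subset B$, an identity holds \emph{off} $C$ if, over each compact set disjoint from $C$, it holds for all sufficiently small $\e$. Moving points by $O(\e)$ does not affect this notion.

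\begin{defn}
A family $\xi=(\xi_\e)$ of plane fields on $E$ is \emph{admissible} for $\alpha$ if in every chart its connection satisfies
$$A=\e A_1+O(\e^2),\qquad F(A)=O(\e^3),$$
where $A_1$ is fibrewise closed and has periods $\alpha$.
\end{defn}

Both conditions are compatible with changes of chart, the second because $F(A)$ represents the Frobenius tensor. For an admissible family the transport along a loop of class $c$ is $\id+\e\,\alpha(c)+O(\e^2)$.

Finally we fix a chart $U_0=\R^n$ and standard generators for it. In $U_0$ let $D_j$, for $j=1,2,3$, be the closed ball of radius $10nj$ about the origin, and put
$$I_\delta=(-\delta,\delta)^n,\qquad \Omega=[\tfrac12,6n]\times[-1,1]^{n-1}\subset\Int D_1 .$$
The coordinate vectors are $e_1,\dots,e_n$.

\section{Some known results}

The Chow--Rashevskii theorem \cite{Ch} concerns a family of vector fields on a connected open set whose iterated brackets span every tangent space. It says that any two points are joined within that set by a chain of orbit segments of these fields and their negatives. Applying it locally, we see that if $\alpha$ is regular on a connected open set, then any two points of the set are joined in it by a chain of arcs.

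We use three standard estimates. The first follows from the formula expressing the variation of parallel transport as an integral of the curvature. The other two follow from the chain rule and the discrete Gronwall inequality.

\begin{lemma}\label{std}\leavevmode
\begin{enumerate}
\item Let $\xi$ be admissible and integrable off $C$. The transports along two paths in $\Sigma$ which are homotopic with fixed endpoints differ by $O(\e^3)$, and they coincide off $C$. The same holds, with derivatives in the parameters, for compact smooth families of homotopies.
\item Let $f=\id+\e X+O(\e^2)$, and suppose that $X^\tau$ is defined on the compact set $L$ for $0\leq\tau\leq T$. Then $f^j-X^{j\e}\to0$ in the $C^\infty$ topology near $L$, uniformly for $0\leq j\leq T/\e$.
\item A composition of $O(1/\e)$ diffeomorphisms, supported in a fixed compact set and uniformly of the form $\id+O(\e^3)$, is $\id+O(\e^2)$.
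\end{enumerate}
\end{lemma}

The next result is in \cite[Annexe]{He}; see \cite{Ha} for the notion of a smooth tame map. We write $R_\theta$ for a rotation of the circle.

\begin{he}
Let $\theta$ be Diophantine. On a $C^\infty$ neighbourhood of the identity in $\mathrm{Diff}(S^1)$ there is a smooth tame map $\psi\mapsto(\lambda,u)\in\R\times\mathrm{Diff}(S^1)$, sending $\id$ to $(0,\id)$, such that $\psi=R_\lambda\,[u,R_\theta]$.
\end{he}

It has the following consequence, which is essentially contained in \cite{HRT}. We recall the proof in Section \ref{tech} in order to check the estimates.

\begin{lemma}\label{perf}
There are a compact set $L\subset I_{1/3}$ and diffeomorphisms $v_1,\dots,v_{3n}$ supported in $L$, as $C^\infty$-close to the identity as we wish, with the following property. Every family $\varphi=\id+O(\e^3)$ supported in $I_{1/5}$ can be written
$$\varphi=[u_1,v_1]\cdots[u_{3n},v_{3n}],$$
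where each $u_l$ is $\id+O(\e^3)$ and is supported in $L$.
\end{lemma}

Note that the $v_l$ do not depend on $\e$.

\section{Preparing the proof of Theorem \ref{main}}

The first part of the proof is the following statement, which is proved in Section \ref{secmain}.

\begin{ml}
There is an infinitesimal deformation $\alpha$ such that
\begin{itemize}
\item $Q(\alpha)=0$ on $B$;
\item $\alpha$ is regular at each point of $B\setminus\Int D_2$;
\item in the chart $U_0$ we have $X_1=\partial_1$ on $D_2$, and all the other fields $X_i$, $Y_i$ vanish on $D_1$.
\end{itemize}
\end{ml}

Until the end of Section \ref{secproof} we fix such an $\alpha$.

\begin{lemma}\label{start}
There is an admissible family whose connection over $D_1$ is $\e\,\omega\,\partial_1$, where $\omega$ is a closed $1$-form on $\Sigma$ with period $1$ on $a_1$ and period $0$ on the other generators. In particular this family is integrable off $B\setminus\Int D_1$.
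\end{lemma}

\begin{proof}
Choose a complement to $\ker D\pi$ and metrics on the fibres, both of product type near $D_1$. Plane fields close to the fibres become graphs of fibrewise $1$-forms with values in $\pi^*TB$. Let $A_1$ be the fibrewise harmonic form with periods $\alpha$.

In a chart the graph of $\e A_1$ has a connection $\e A_1+\e^2A'+O(\e^3)$. Its curvature is $\e^2\Theta+O(\e^3)$, where
$$\Theta=dA'+\sum_jA_1^j\wedge\partial_jA_1 .$$
As the leading term of the Frobenius tensor, $\Theta$ is a globally defined fibrewise $2$-form with values in $\pi^*TB$. It vanishes over $D_1$, and by \eqref{bil} it has integral zero on each fibre. The fibrewise Green operator gives a smooth form $A_2$ with $dA_2=-\Theta$ which vanishes over $D_1$. We take the graph of $\e A_1+\e^2A_2$.
\end{proof}

The next lemma allows us to modify a plane field by modifying its holonomy tuple. Its proof is postponed to Section \ref{tech}.

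\begin{lemma}\label{repl}
Let $\xi$ be admissible and integrable off $C$. Let $A$ and $t$ be its connection and holonomy tuple in a chart $U$, and let $U'\Subset U''\Subset U$ be balls. For small $\e$ one can associate a connection $A[s]$ over $U'$ to each tuple $s$ on $U''$ sufficiently $C^1$-close to the identity, in such a way that:
\begin{enumerate}
\item $A[t]=A+O(\e^3)$, and $A[t]=A$ off $C$.
\item Near $x$, the connection $A[s]$ depends only on the restriction of $s$ to the ball about $x$ of radius $\kappa(\e+\|s-\id\|_{C^0})$, where $\kappa$ is a constant. If $h(s)=\id$ on that ball, then near $x$ the connection $A[s]$ is flat and has holonomy $s$.
\item If $s=t+O(\e^2)$ and $h(s)=\id+O(\e^3)$, then $A[s]=A+O(\e^2)$ and $F(A[s])=O(\e^3)$.
\item $A[s]\to0$ in the $C^\infty$ topology as $\e\to0$ and $s\to\id$ in the $C^\infty$ topology.
\end{enumerate}
\end{lemma}

We now show how one handle transports a factor of the relator.

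\begin{lemma}\label{trans}
Let $t$ be a family of tuples with $f_1=\id+\e X+O(\e^2)$. Suppose that $k(t)=k'\varphi$, where $\varphi=\id+O(\e^3)$ is supported in a compact set $L$. Suppose also that $L_T=\bigcup_{0\leq\tau\leq T}X^\tau(L)$ lies in the domain of $t$, and put $m=\lfloor T/\e\rfloor$.

Then there is a family $\psi=\id+O(\e^2)$, supported for small $\e$ in any given neighbourhood of $L_T$, such that the tuple $s$ obtained by replacing $g_1$ with $g_1\psi$ satisfies
$$k(s)=(\psi^{-1}k'\psi)\,(f_1^m\varphi f_1^{-m}).$$
Moreover $f_1^m\varphi f_1^{-m}=\id+O(\e^3)$.
\end{lemma}

\begin{proof}
Put $\varphi_j=f_1^j\varphi f_1^{-j}$, extended by the identity, and $\psi=\varphi_0\varphi_1\cdots\varphi_{m-1}$. The estimates and the assertion on the support follow from Lemma \ref{std}(2),(3). We have
$$[f_1,g_1\psi]=[f_1,g_1]\,g_1[f_1,\psi]g_1^{-1},\qquad
f_1\psi f_1^{-1}=\varphi^{-1}\psi\varphi_m .$$
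Therefore
$$k(s)=\psi^{-1}\,k(t)\,[f_1,\psi]\,\psi=\psi^{-1}k'\varphi\,\varphi^{-1}\psi\varphi_m=\psi^{-1}k'\psi\,\varphi_m .\qedhere$$
\end{proof}

\begin{lemma}\label{move}
Consider an arc from $x$ to $y=X^T(x)$ in a chart $U$, and an open neighbourhood $N$ of $y$. There is an open neighbourhood $V$ of $x$, with $X^T(\overline V)\subset N$, which has the following property. If $\xi$ is admissible and integrable off $C$, then there is an admissible family $\xi'$, integrable off $(C\setminus V)\cup\overline N$, which agrees with $\xi$ over the complement of a compact subset of $U$.
\end{lemma}

\begin{proof}
Choose standard generators with $X=\alpha(a_1)$. Take a compact neighbourhood $L$ of $x$ with $L_T\subset U$ and $X^T(L)\subset N$. Take a function $\chi$ supported in $L$ and equal to $1$ on an open neighbourhood $V$ of $x$. Let $U'$ be a ball containing $L_T$, and let $t$ be the holonomy tuple of $\xi$.

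By Lemma \ref{std}(1), the map $k(t)$ is $\id+O(\e^3)$ and is the identity off $C$. Put
$$\varphi=\id+\chi\cdot(k(t)-\id),\qquad k'=k(t)\,\varphi^{-1}.$$
Then $k'=\id+O(\e^3)$, and $k'$ is the identity off $C\setminus V$. Lemma \ref{trans} gives a tuple $s=t+O(\e^2)$, equal to $t$ off $L_T$. Its relator $h(s)$ is $\id+O(\e^3)$ and is the identity off $(C\setminus V)\cup\overline N$.

Let $\lambda$ have compact support in $U'$ and be equal to $1$ near $L_T$. Define $\xi'$ by the connection
$$A+\lambda\,(A[s]-A).$$
Near $L_T$ this is $A[s]$, which has the required properties by Lemma \ref{repl}(2),(3). Off $L_T$ we have $A[s]=A[t]$. There, by Lemma \ref{repl}(1), the new connection is $A+O(\e^3)$ and equals $A$ off $C$. Since $\overline V\subset L_T$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

\subsection{Gathering the curvature}\label{gather}

Each point $x\in B\setminus\Int D_1$ is joined to the origin of $U_0$ by a chain of arcs avoiding $\Omega$. Indeed, if $x\in D_2$ we first follow $\pm\partial_1$ outwards to $\partial D_2$. The set $B\setminus\Int D_2$ has a connected open neighbourhood, disjoint from $D_1$, on which $\alpha$ is regular. So we can continue to $-20n\,e_1$, and from there we follow $\partial_1$ to the origin. After subdivision each arc lies in a chart whose closure misses $\Omega$.

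Apply Lemma \ref{move} along this chain, choosing the neighbourhoods backwards. For the last arc take $N=I_{1/10}$. For each earlier arc take $\overline N$ inside the set $V$ of the following one. We obtain a neighbourhood $V_x$ of $x$ and an operation which turns a family integrable off $C$ into a family integrable off $(C\setminus V_x)\cup\overline{I_{1/10}}$.

Finitely many sets $V_x$ cover $B\setminus\Int D_1$. We apply the corresponding operations in turn to the family of Lemma \ref{start}. The result is an admissible family $\xi$ which is integrable off $\overline{I_{1/10}}$ and is unchanged over a neighbourhood of $\Omega$.

Let $A$ and $t=(f_i,g_i)$ be its connection and holonomy tuple in $U_0$. We work over $U'=\Int D_2$. For small $\e$:
\begin{itemize}
\item $f_1=\id+\e e_1+O(\e^2)$;
\item on $\Omega$, the map $f_1$ is the translation by $\e e_1$ and the other entries of $t$ are the identity;
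\item $k(t)$ is $\id+O(\e^3)$ and is supported in $I_{1/5}$.
\end{itemize}

\subsection{Absorbing the curvature}

By Lemma \ref{perf} we have $k(t)=\prod_{l=1}^{3n}[u_l,v_l]$. Apply Lemma \ref{trans} successively for $l=3n,\dots,1$, taking for $\varphi$ the $l$-th commutator and putting $T=l$. This moves that commutator into the cube $I_{1/3}+le_1$. The factors already moved have supports disjoint from those of all the others, so the next factor can always be written last, as the lemma requires. The additional conjugations are by maps $\id+O(\e^2)$, and they keep each support in its cube.

We arrive at a tuple $t'=t+O(\e^2)$. It differs from $t$ only in the entry $g_1$, and only in a fixed compact subset of $\Int D_1$. It satisfies
$$h(t')=\prod_{l=1}^{3n}[u_l',v_l']=[u,v],\qquad u=\prod u'_l,\quad v=\prod v'_l .$$
Here $u_l'$ and $v_l'$ are supported in the disjoint cubes $I_{1/3}+le_1\subset\Int\Omega$. We have $u_l'=\id+O(\e^3)$, and $v'_l$ converges smoothly to a translated copy of $v_l$ as $\e\to0$.

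To make the leaves dense we need some further diffeomorphisms. For a small $\tau\in(0,\frac1{100})$, let $\tau_{3n+1},\dots,\tau_{5n}$ be the vectors $\tau e_j$ and $\sqrt2\,\tau e_j$, $1\leq j\leq n$. Let $\zeta_l$ be the time-one map of $\chi\tau_l$, where $\chi$ is a fixed function supported in $I_{1/3}$ and equal to $1$ on $I_{1/4}$. Put $m_l=\lfloor l/\e\rfloor$. Let $z$ be the product, over $3n<l\leq5n$, of the conjugates of $\zeta_l$ by the translations by $\e m_le_1$. Its support lies in $\Int\Omega$ and misses those of $u$ and $v$.

Define $s$ by replacing $(f_2,g_2)$ with $(f_2vz,\,g_2u)$ in $t'$. Since $f_2$ and $g_2$ are the identity on $\Omega$, they commute with $u$, $v$ and $z$. Hence
$$h(s)=[v,u]\,h(t')=\id .$$

We choose the $v_l$ and $\tau$ first, and $\e$ afterwards. In this way $s$ can be made as $C^\infty$-close to the identity as we wish. By Lemma \ref{repl}(1),(2), the connection $A[s]$ is flat over a neighbourhood of $D_1$, equals $A$ near $\partial D_1$, and equals $A[t']$ outside $\Omega$. Using $A[s]$ over $D_1$ and $\xi_\e$ elsewhere, we obtain a smooth foliation $\mathcal F$ of $E$. By Lemma \ref{repl}(4) it can be placed in any prescribed neighbourhood of the fibration.

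\subsection{The leaves are dense}

We identify $\Int D_1$ with the transversal $\{\sigma_0\}\times\Int D_1$, on which $\mathcal F$ has holonomy $s$. The map $f_1$ increases the first coordinate by at least $\e/2$. So no leaf stays over $\Int D_1$, and each leaf has a point over one of the finitely many sets $V_x$ of \S\ref{gather}.

Over $B\setminus\Omega$ the connection of $\mathcal F$ is $\e A_1+O(\e^2)$, by Lemma \ref{repl}(3). Consider an arc of $\alpha(c)$ of duration $T$ in the chain starting at $x$. Lift to the leaf a loop of class $c$, traversed $\lfloor T/\e\rfloor$ times. By Lemma \ref{std}(2), its projection to $B$ follows the flow of $\alpha(c)$ with an error which tends to zero with $\e$. Changing the base point of the fibre between two charts adds an error $O(\e)$. Only finitely many arcs are involved, so for small $\e$ every leaf meets $I_{1/8}$. Applying $f_1^m$ with $m=m_{3n+1}$, we see that every leaf meets the cube
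$$P=I_{1/5}+\e m\,e_1 .$$

On $\Omega$ the map $f_1$ is an exact translation. Thus, for $3n<l\leq5n$, the holonomy map
$$f_1^{\,m-m_l}\,(f_2vz)^{\pm1}\,f_1^{\,m_l-m}$$
is the translation by $\pm\tau_l$ on $P$. Steps $\pm\tau$ and $\pm\sqrt2\,\tau$ confined to an open interval of length $2/5$ have dense orbits in that interval. Consequently every leaf meets $P$ in a dense subset.

The closure of a leaf is therefore a saturated set containing $P$. As all leaves meet $P$, this closure is $E$. Theorem \ref{main} is proved.\qed

\section{The main lemma}\label{secmain}

We solve $Q(\alpha)=0$ one chart at a time. For fixed $X_i$ the equation is linear in the $Y_i$, and Lemma \ref{inv} solves it wherever $(X_1,X_2)$ is regular. The symplectic basis changes from one chart to the next, and Lemma \ref{gen} restores regularity in the new basis without changing $Q$.

\begin{lemma}\label{codim}
The $2q$-jets of pairs which are not regular form a closed semialgebraic set of codimension at least $n+1$. If $X(x)\neq0$ is fixed, the same is true of the set of jets of $Z$ for which $(X,Z)$ is not good.
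\end{lemma}

\begin{proof}
Suppose that $X(x)\neq0$ and take coordinates in which $X=\partial_1$. The $1$-jets of the fields $\partial_1^{2j}Z$, $0\leq j<q$, involve pairwise distinct Taylor coefficients of $Z$. They therefore define a surjective linear map to $(\R^d)^q$, where $d=n+n^2$. The $q$-tuples which do not span $\R^d$ have codimension $q-d+1=n+1$. This proves the second assertion.

The first follows from it, by symmetry, because the pairs with $X(x)=Z(x)=0$ have codimension $2n\geq n+1$.
\end{proof}

\begin{lemma}\label{inv}
Let $(X_1,X_2)$ be regular on an open subset of $\R^n$. On that set there are linear differential operators $S_1,S_2$ such that
$$[X_1,S_1V]+[X_2,S_2V]=V$$
for every vector field $V$. Their coefficients are smooth functions of a finite jet of $(X_1,X_2)$.
\end{lemma}

\begin{proof}
Let $W_1,\dots,W_{2q}$ be the fields $\ad_{X_1}^{2j}X_2$ and $\ad_{X_2}^{2j}X_1$, $0\leq j<q$. Their $1$-jets span at each point. Hence the system
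$$\sum_ic_iW_i=0,\qquad \sum_ic_i\,DW_i=-\frac1{n+1}\,\mathrm{Id}$$
has a solution at each point, and its solution $(c_i)$ of least norm is smooth. Taking the divergence of the first equation and the trace of the second gives $\sum W_i(c_i)=n/(n+1)$. Thus
$$\sum_i[W_i,c_iV]=\Big(\sum_iW_i(c_i)\Big)V+DV\cdot\sum_ic_iW_i-\Big(\sum_ic_i\,DW_i\Big)V=V .$$
By repeated use of the Jacobi identity
$$[[W,W'],Z]=[W,[W',Z]]-[W',[W,Z]],$$
each term $[W_i,c_iV]$ takes the form $[X_1,Z_1]+[X_2,Z_2]$, where $Z_1$ and $Z_2$ are linear differential expressions in $V$.
\end{proof}

\begin{lemma}\label{gen}
Suppose that $\alpha$ is regular on a chart $U$. Fix a compact set $K\subset U$ and any symplectic basis. Then there are arbitrarily $C^\infty$-small perturbations $\alpha'$ of $\alpha$, with $\alpha'-\alpha$ compactly supported in $U$, such that $Q(\alpha')=Q(\alpha)$ and $(\alpha'(a_1),\alpha'(a_2))$ is regular on $K$.
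\end{lemma}

\begin{proof}
Let $x\in K$, and let $\beta=(\dot X_i,\dot Y_i)$ be a solution near $x$ of the linearized equation
\begin{equation}\label{lin}
\sum_i\big([\dot X_i,Y_i]+[X_i,\dot Y_i]\big)=0 .
\end{equation}
We claim that near $x$ it is the derivative of a compactly supported deformation of $\alpha$ with constant $Q$.

Take a second symplectic basis, whose first pair is regular near $x$. Take a function $\chi$ with small support which equals $1$ near $x$. For small $\nu\in\R$ put
$$V_\nu=Q(\alpha+\nu\chi\beta)-Q(\alpha).$$
In the second basis, subtract $S_1V_\nu$ and $S_2V_\nu$ from the components $Y_1$ and $Y_2$ of $\alpha+\nu\chi\beta$. Here $S_1,S_2$ are the operators of Lemma \ref{inv} for the perturbed pair. This restores the value of $Q$, because $Q$ is linear in the $Y_i$. Moreover $V_0=0$, and $\partial_\nu V_\nu|_{\nu=0}$ vanishes near $x$ by \eqref{lin}. So the correction does not change the derivative near $x$, and the claim holds.

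This operation is defined for all infinitesimal deformations close to $\alpha$, and it depends smoothly on any additional parameters. We may therefore compose finitely many such operations, at different points and with different $\beta$. The result is a family $\alpha_\nu$, with $\nu$ near $0\in\R^M$, which has constant $Q$ and the prescribed partial derivatives at $\nu=0$.

We return to the given basis. Since $\alpha(x)\neq0$, one of the fields $X_i,Y_i$ is nonzero at $x$. If it is $X_i$, then \eqref{lin} is a linear ordinary differential equation for $\dot Y_i$ along $X_i$. We may prescribe all the other components of $\beta$, as well as the value $\dot Y_i(x)$. The case $Y_i(x)\neq0$ is symmetric. In particular $\beta(x)$ is arbitrary.

By compactness of $K$ we can thus choose $\alpha_\nu$ so that
$$\nu\mapsto\big(\alpha_\nu(a_1)(x),\,\alpha_\nu(a_2)(x)\big)\in\R^{2n}$$
is a submersion for all small $\nu$ and all $x$ near $K$. Since $2n>n$, for almost every small $\nu$ the two fields have no common zero on $K$. Replace $\alpha$ by such an $\alpha_\nu$.

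Now $X_1(x)\neq0$ or $X_2(x)\neq0$ at each $x\in K$. So \eqref{lin} can be solved for $\dot Y_1$ or $\dot Y_2$ with arbitrary germs $\dot X_1,\dot X_2$. We repeat the argument with the $2q$-jet of the pair in place of its value. By Lemma \ref{codim} and parametric transversality, the pair is regular on $K$ for almost every small $\nu$.
\end{proof}

\subsection{Proof of the Main Lemma}

On $D_3$ put $X_1=\partial_1$, $X_i=0$ for $i\geq3$, and $Y_i=0$ for all $i$. By Lemma \ref{codim} and Thom's jet transversality theorem, we can choose $X_2$ vanishing on $D_1$ so that $(X_1,X_2)$ is regular on $D_3\setminus\Int D_2$. Then $Q=0$ on $D_3$.

Extend these data to $B$. The extension is regular near $\partial D_3$, so a generic perturbation away from $D_3$ makes it regular on all of $B\setminus\Int D_2$.

Choose charts $U_1,\dots,U_r\subset B\setminus D_2$ and functions $\chi_j$ with compact support in $U_j$, such that the sets $\{\chi_j=1\}$ cover $B\setminus\Int D_3$. Fix a symplectic basis in each $U_j$. For $j=1,\dots,r$ we perform two operations.
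\begin{itemize}
\item By Lemma \ref{gen} we make $(X_1,X_2)$ regular on the support of $\chi_j$, keeping $Q(\alpha)$ unchanged and keeping $\alpha$ regular on $B\setminus\Int D_2$.
\item We replace $Y_i$ by $Y_i-S_i(\chi_jQ(\alpha))$ for $i=1,2$.
\end{itemize}

The second operation multiplies $Q(\alpha)$ by $1-\chi_j$. It need not be small, but it preserves regularity. Indeed it changes $\alpha$ only on the support of $\chi_j$, and there it does not alter the regular pair $(X_1,X_2)$.

After the last step $Q(\alpha)=0$ on $B$, and $\alpha$ has not been changed on $D_2$.\qed

\section{Proofs of technical lemmas}\label{tech}

\subsection{Proof of Lemma \ref{repl}}

Let $\widetilde\Sigma$ be the universal cover, viewed as the space of homotopy classes of paths from $\sigma_0$, with base point $\tilde\sigma_0$. The group $\Gamma$ acts on the right: $\sigma c$ is the loop $c$ followed by the path $\sigma$. Choose a compactly supported function $\mu\geq0$ on $\widetilde\Sigma$ with
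$$\sum_{c\in\Gamma}\mu(\sigma c)=1,\qquad\mu(\tilde\sigma_0)=1 .$$
For a function or form $\eta$ on $\widetilde\Sigma$, let $\langle\eta\rangle$ be the sum of the translates of $\mu\eta$, regarded as an object on $\Sigma$.

Only a fixed compact part of $\widetilde\Sigma$ and finitely many elements of $\Gamma$ will be used. All maps below are $C^1$-close to the identity, so their convex combinations in the coordinates of $U$ are embeddings. For a family of embeddings $\Phi(\sigma)$ put
$$\nabla\Phi=(d_\sigma\Phi)\circ\Phi^{-1}.$$
This is the flat connection whose leaves are $\sigma\mapsto\Phi(\sigma)(x)$. It is unchanged when $\Phi$ is composed on the right with a map independent of $\sigma$.

For each $c\in\Gamma$ fix a word $w_c$ representing it, taking the empty word for $1$ and a single letter for each generator. Put
$$\Phi_s(\sigma)=\sum_c\mu(\sigma c^{-1})\,w_c(s).$$
Changing the index of summation gives
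\begin{equation}\label{equiv}
\Phi_s(\sigma c')-\Phi_s(\sigma)\circ w_{c'}(s)=\sum_c\mu(\sigma c^{-1})\big(w_{cc'}(s)-w_c(s)\,w_{c'}(s)\big).
\end{equation}
The words $w_{cc'}$ and $w_cw_{c'}$ differ by a product of conjugates of the relator and its inverse. Hence the right side of \eqref{equiv} vanishes at $x$ if $h(s)=\id$ on a ball about $x$ of radius a fixed multiple of $\|s-\id\|_{C^0}$. It is $O(\e^3)$ if $s=\id+O(\e)$ and $h(s)=\id+O(\e^3)$.

Give $\Sigma$ a hyperbolic metric, and let $\Psi(\sigma)$ be the transport of $A$ along the geodesic from $\tilde\sigma_0$ to $\sigma$. By Lemma \ref{std}(1), the identities
$$\nabla\Psi=A,\qquad \Psi(\sigma c)=\Psi(\sigma)\circ w_c(t),\qquad h(t)=\id$$
hold up to $O(\e^3)$, and they hold exactly off $C$. Together with \eqref{equiv}, this shows that $\Psi\Phi_t^{-1}$ is $\Gamma$-invariant in the same sense. Define
$$G=\langle\Psi\Phi_t^{-1}\rangle,\qquad A[s]=\langle\nabla(G\,\Phi_s)\rangle .$$
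Then $G=\id+O(\e)$ and $G(\sigma_0)=\id$. Moreover $G\Phi_t=\Psi$ up to $O(\e^3)$, with equality off $C$. This gives (1).

The locality in (2), the first estimate in (3), and (4) follow directly from the formulas. Where \eqref{equiv} vanishes, $\nabla(G\Phi_s)$ is $\Gamma$-invariant. There $A[s]$ is flat, and its holonomy is $s$ because $G\Phi_s(\tilde\sigma_0c)=w_c(s)$. This completes (2).

Under the hypotheses of (3), the finitely many flat connections averaged in $A[s]$ differ from one another by $O(\e^3)$. Locally $A[s]$ is therefore a flat connection plus $O(\e^3)$, and $F(A[s])=O(\e^3)$.\qed

\subsection{Proof of Lemma \ref{perf}}

Let $\varphi^1,\dots,\varphi^n$ be the components of $\varphi$, and put
$$\Phi_i=(\varphi^1,\dots,\varphi^i,x_{i+1},\dots,x_n),\qquad\varphi_i=\Phi_i\Phi_{i-1}^{-1}.$$
Then $\varphi=\varphi_n\cdots\varphi_1$. Each $\varphi_i$ is $\id+O(\e^3)$, is supported in $I_{1/5}$, and changes only the $i$-th coordinate. It is enough to write each $\varphi_i$ as a product of three commutators of the required kind.

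Since $n\geq2$, there is an embedded copy of $S^1\times\R^{n-1}$ in $I_{1/3}$ which contains $\overline{I_{1/5}}$, and in which the segments of this cube parallel to $e_i$ lie on the circles $S^1\times\{y\}$. To obtain it, close up a slightly larger square into an annulus in a coordinate plane containing $e_i$, and multiply by a cube in the other variables. Thus $\varphi_i$ is a smooth family of circle diffeomorphisms $\psi_y$, equal to the identity for $y$ outside a fixed compact set $K$.

Fix a small Diophantine number $\theta$. Herman's Theorem gives
$$\psi_y=R_{\lambda(y)}\,[u_y,R_\theta],$$
with $(\lambda(y),u_y)=(0,\id)$ for $y\notin K$. The map $\psi\mapsto(\lambda,u)$ is smooth and tame. Integrating its derivative along the segment from $\id$ to $\psi_y$, and then differentiating in $y$, shows that $\lambda=O(\e^3)$ and $u=\id+O(\e^3)$ in all variables.

Let $\mathrm{PSL}_2(\R)$ act on $S^1$ as the boundary of the disc. Choose small nontrivial elliptic elements $\gamma_j=\exp Z_j$, $j=1,2$, with different centres. The images of $1-\mathrm{Ad}\,\gamma_1$ and $1-\mathrm{Ad}\,\gamma_2$ are different planes in the Lie algebra. Hence
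$$(\rho_1,\rho_2)\mapsto[\rho_1,\gamma_1][\rho_2,\gamma_2]$$
is a submersion at $(1,1)$. So there are smooth curves $\rho_j(\lambda)$, with $\rho_j(0)=1$, such that $R_\lambda=[\rho_1(\lambda),\gamma_1][\rho_2(\lambda),\gamma_2]$ for small $\lambda$.

Let $\chi$ be a compactly supported function of $y$ which equals $1$ on $K$. Then
$$\psi_y=\big[\rho_1(\lambda(y)),\exp(\chi(y)Z_1)\big]\,\big[\rho_2(\lambda(y)),\exp(\chi(y)Z_2)\big]\,\big[u_y,R_{\chi(y)\theta}\big]$$
for every $y$, because outside $K$ the first entry of each commutator is the identity. All six entries define diffeomorphisms supported in a fixed compact subset of $I_{1/3}$. The first entries are $\id+O(\e^3)$. The second entries are independent of $\varphi$ and $\e$, and they tend to the identity as $Z_1$, $Z_2$ and $\theta$ tend to zero.\qed

\end{document}
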